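\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Jj}{\mathscr{J}}
\newcommand{\Wd}{\mathbf{W}_2}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Stability of all orders for entropic potentials]{Sharp stability of all orders for entropic and Sinkhorn potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hessian, and every other derivative, of the potentials of quadratic entropic optimal transport depends in a Lipschitz way on the target measure, for the distance $\Wd$ and under moment assumptions alone. For the $k$-th derivative the estimate holds in $L^p$ for all $p<2$, with a constant of order $T^{-k-1-\eps}$ in the regularization parameter $T$. It fails for $p=2$ and for $\eps=0$. For compactly supported or strongly log-concave marginals we reach both endpoints, with dimension-free constants and matching lower bounds. This extends and sharpens the Hessian stability theorem of Greco and Tamanini. As a consequence, in these two settings all derivatives of the Sinkhorn potentials converge exponentially fast as soon as the target satisfies a Talagrand inequality.
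\end{abstract}

\maketitle

\section{Introduction}

Let $\rho,\mu\in\cP_2(\R^d)$ and $T>0$. Entropic optimal transport (EOT) is the problem
\[
\min_{\pi\in\Pi(\rho,\mu)}\ \int\frac{|x-y|^2}{2}\,\De\pi+T\,\Hh(\pi|\rho\otimes\mu),
\]
where $\Pi(\rho,\mu)$ is the set of couplings and $\Hh$ is the relative entropy. Its dual solutions are smooth substitutes for Brenier potentials, and they can be computed by Sinkhorn's algorithm. We study how their derivatives respond to a change of the second marginal.

We first fix the notation. The minimizer is
\[
\pi^\mu(\De x\,\De y)=e^{\ip xy/T-\varphi^\mu(x)-\psi^\mu(y)}\rho(\De x)\mu(\De y),
\]
and the \emph{entropic potentials} are extended to convex functions $\R^d\to(-\infty,+\infty]$ by
\[
\varphi^\mu(x)=\log\int e^{\ip xy/T-\psi^\mu(y)}\mu(\De y),\qquad
\psi^\mu(y)=\log\int e^{\ip xy/T-\varphi^\mu(x)}\rho(\De x).
\]
The normalization in \cite{GT} is different, but the difference $\varphi^\mu-\varphi^\nu$ is the same up to a constant. Let $\pi^\mu_x$ be the conditional law of $y$ given $x$, and let $\kappa_k$ denote the $k$-th cumulant tensor of a measure. In the interior of the domain of $\varphi^\mu$,
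\begin{equation}\label{eq:cum}
\nabla^k\varphi^\mu(x)=T^{-k}\kappa_k(\pi^\mu_x).
\end{equation}
This covers $\rho$-a.e.\ $x$ if $\rho$ has a density or if $\mu$ has all exponential moments. Otherwise we take \eqref{eq:cum} as a definition. Tensors always carry the Hilbert--Schmidt norm $|\cdot|$. We write $\mm_r(\mu)=(\int|y|^r\De\mu)^{1/r}$, and $p^*=2p/(2-p)$ for $p\in[1,2)$.

Greco and Tamanini \cite[Theorem 1.1]{GT} proved that
\begin{equation}\label{eq:GT}
\|\nabla^2\varphi^\mu-\nabla^2\varphi^\nu\|_{L^1(\rho)}\le A\,\Wd(\mu,\nu)+B\,\Wd^2(\mu,\nu),
\end{equation}
with $A,B$ independent of $\mu$, for marginals of finite entropy and, in general, $\mu\ll\nu$. Their constants involve global bounds on the Hessians of the potentials, and they leave open whether these constants are finite in general. Our main result shows that no geometric assumption is needed for \eqref{eq:GT}, nor for its analogue of any order.

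\begin{theorem}[Stability under moment assumptions]\label{thm:main}
Let $k\ge1$, $p\in[1,2)$, $m>kp^*$ and $\eps>0$. There are $M,C<\infty$, depending only on $d,k,p,m,\eps$, with the following property. If $a,b,T>0$, $\mm_M(\rho)\le a$ and $\mm_m(\nu)\le b$, then for every $\mu\in\cP_2(\R^d)$
\[
\|\nabla^k\varphi^\mu-\nabla^k\varphi^\nu\|_{L^p(\rho)}
\le\frac{C}{T^k}\Bigl[b^{k-1}\Bigl(1+\frac{ab}{T}\Bigr)^{1+\eps}+\bigl\||y|^{k-1}\bigr\|_{L^{p^*}(\mu)}\Bigr]\Wd(\mu,\nu),
\]
whenever the right-hand side is finite. In particular, for $k=2$, $p=1$ and any $m>4$, inequality \eqref{eq:GT} holds for all $\mu\in\cP_2(\R^d)$ with
\[
A=C\,b\,T^{-2}(1+ab/T)^{1+\eps},\qquad B=C\,T^{-2}.
\]
\end{theorem}

The last claim follows from $\mm_2(\mu)\le b+\Wd(\mu,\nu)$. To reach $\eps=0$ and $p=2$, and to remove the dimension, we use two assumptions on a target $\nu$. Here $\gamma_r=N(0,r\,\Id)$. A measure is \emph{$\alpha$-log-concave} if it has a density $e^{-U}$ on some affine subspace, with $U-\alpha|\cdot|^2/2$ convex.

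\medskip
\noindent\textbf{H1}$(a)$. The potential $\psi^\nu$ is finite on $\R^d$ and $\nabla^2\psi^\nu\le a^2T^{-2}\Id$.

\smallskip
\noindent\textbf{H2}$(b)$. For $\rho$-a.e.\ $x$, the measure $\pi^\nu_x*\gamma_{2b^2}$ is $(2b)^{-2}$-log-concave.
\medskip

\begin{remark}\label{rem:scale}
Say that a measure has \emph{scale} $b$ if it is supported in the closed ball $B_b(0)$ or is $b^{-2}$-log-concave. If $\rho$ has scale $a$, then every target satisfies \textbf{H1}$(a)$. If $\nu$ has scale $b$, then it satisfies \textbf{H2}$(b)$. Both assumptions also hold under the Hessian bounds used in \cite{GT}. See Appendix~\ref{app:A}.
\end{remark}

\begin{theorem}[Dimension-free stability]\label{thm:free}
Let $\rho,\mu,\nu\in\cP_2(\R^d)$, and let $\nu$ satisfy \textbf{H1}$(a)$. Put $W=\Wd(\mu,\nu)$ and $K=1+ab/T$.
\begin{enumerate}
\item[(i)] Inequality \eqref{eq:GT} holds with $A=CT^{-2}(\mm_2(\nu)+a\,\mm_4(\nu)^2/T)$ and $B=CT^{-2}$, where $C$ is universal.
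\item[(ii)] If $\nu$ satisfies \textbf{H2}$(b)$, then \eqref{eq:GT} holds with $A=16\,bK/T^2$ and $B=16K^2/T^2$.
\item[(iii)] If both $\mu$ and $\nu$ satisfy \textbf{H2}$(b)$, then for every $k\ge1$
\[
\|\nabla^k\varphi^\mu-\nabla^k\varphi^\nu\|_{L^2(\rho)}\le\sqrt2\;2^k\,k!\;\frac{b^{k-1}K}{T^k}\,W.
\]
\end{enumerate}
\end{theorem}

In the two model settings of \cite{GT} this gives the following bounds, where $\lesssim$ hides universal constants.
\begin{itemize}
\item Let $\rho,\nu$ be supported in $B_R(0)$, with $R^2\ge T$. For every $\mu\in\cP_2(\R^d)$,
\[
\|\nabla^2\varphi^\mu-\nabla^2\varphi^\nu\|_{L^1(\rho)}\lesssim\frac{R^3}{T^3}\,W+\frac1{T^2}\,W^2 .
\]
The coefficients in \cite{GT} are $R^4T^{-7/2}+d/T$ and $R^6T^{-5}$. If $\mu$ is also supported in $B_R(0)$, then
\[
\|\nabla^k\varphi^\mu-\nabla^k\varphi^\nu\|_{L^2(\rho)}\lesssim 2^kk!\,(R/T)^{k+1}\,W .
\]
\item Let $\rho$ be $\alpha_\rho$-log-concave and $\nu$ be $\alpha_\nu$-log-concave, with $\alpha_\rho\alpha_\nu T^2\le1$. For every $\mu\in\cP_2(\R^d)$,
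\[
\|\nabla^2\varphi^\mu-\nabla^2\varphi^\nu\|_{L^1(\rho)}\lesssim\frac{W}{\alpha_\nu\sqrt{\alpha_\rho}\,T^3}+\frac{W^2}{\alpha_\rho\alpha_\nu T^4}.
\]
The bound in \cite{GT} has the further term $d\,W/(\sqrt{\alpha_\rho\alpha_\nu}\,T^2)$. If $\mu$ is also $\alpha_\nu$-log-concave, then
\[
\|\nabla^k\varphi^\mu-\nabla^k\varphi^\nu\|_{L^2(\rho)}\lesssim 2^kk!\,\alpha_\nu^{-k/2}\alpha_\rho^{-1/2}\,T^{-k-1}\,W .
\]
\end{itemize}
By the next theorem, these four bounds are optimal among dimension-free bounds, up to universal factors $C^k$. It also shows that Theorem~\ref{thm:main} fails at its endpoints.

\begin{theorem}[Optimality]\label{thm:opt}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge2$, $k\ge1$ and $a,b,T>0$. There are $\rho$ of scale $a$ and $\mu\ne\nu$ of scale $b$, with $\Wd(\mu,\nu)$ arbitrarily small, such that
\[
\|\nabla^k\varphi^\mu-\nabla^k\varphi^\nu\|_{L^1(\rho)}\ge4^{-k-2}\,k!\;a\,b^k\,T^{-k-1}\,\Wd(\mu,\nu).
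\]
They can be chosen all supported in the balls or all log-concave, and with finite entropy relative to Lebesgue measure.
\item[(b)] If \eqref{eq:GT} holds for all $\mu$ and all $\rho,\nu$ supported in $B_R(0)$, then $B\ge T^{-2}$. If it holds with the same $A,B$ in every dimension, for all $\mu$, all $\alpha_\rho$-log-concave $\rho$ and all $\alpha_\nu$-log-concave $\nu$, then $B\ge(4\alpha_\rho\alpha_\nu T^4)^{-1}$.
\item[(c)] However large $M$ and $C$ are, Theorem~\ref{thm:main} fails in each of these cases:
\begin{itemize}
\item $\eps=0$, for $d\ge5$ and any $k,p,m$;
\item $p=2$, for $d\ge3$ and $k\in\{1,2\}$, even if $\mu,\nu$ lie in a fixed ball;
\item $m<4$, for $d\ge2$, $k=2$ and $p=1$.
\end{itemize}
\end{enumerate}
\end{theorem}

We do not determine the smallest admissible $M$ in Theorem~\ref{thm:main}; our proof gives a value that grows linearly with $d$. Theorems~\ref{thm:main} and~\ref{thm:free} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:opt} in Appendix~\ref{app:B}.

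\subsection{Exponential convergence of all derivatives of Sinkhorn's iterates}
Starting from a finite convex function $\psi^0$, for instance $\psi^0=0$, Sinkhorn's algorithm computes
\[
\varphi^{n+1}(x)=\log\int e^{\ip xy/T-\psi^n(y)}\mu(\De y),\qquad
\psi^{n+1}(y)=\log\int e^{\ip xy/T-\varphi^{n+1}(x)}\rho(\De x).
\]
Let $\pi^{i,j}=e^{\ip xy/T-\varphi^i(x)-\psi^j(y)}\rho\otimes\mu$. Recall that $\mu$ satisfies Talagrand's inequality $\mathrm{TI}(\tau)$ if $\Wd^2(\mu',\mu)\le2\tau\Hh(\mu'|\mu)$ for all $\mu'$.

\begin{theorem}\label{thm:sink}
Let $\rho$ have scale $a$, and let $\mu$ have scale $b$ and satisfy $\mathrm{TI}(\tau)$. Then for all $k,n\ge1$
\[
\|\nabla^k\varphi^{n+1}-\nabla^k\varphi^\mu\|_{L^2(\rho)}
\le2^{k+1}k!\,\frac{b^{k-1}K}{T^k}\Bigl(\frac{\tau a^2}{T^2+\tau a^2}\Bigr)^{\frac{n-1}2}\sqrt{\tau\,\Hh(\pi^\mu|\pi^{1,1})},
\]
where $K=1+ab/T$. If $\mu$ is $b^{-2}$-log-concave, one can take $\tau=b^2$.
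\end{theorem}

The rate is the one in \cite[Theorem 1.2]{GT}. That result treats $k\le2$, measures Hessians in $L^1(\rho)$, and assumes a Talagrand inequality for all the marginals produced by the algorithm. Here nothing is assumed on the iterates.

\subsection{The point of view of lifted plans}\label{sec:lift}
Our arguments are static. Let $\chi$ be an optimal coupling of $\mu$ and $\nu$, and write $\omega=(y,z)$ and $W=\Wd(\mu,\nu)=\|y-z\|_{L^2(\chi)}$. For every Borel function $c(x,\omega)$ with $|c|\le|x|(|y|+|z|)/T$, there is exactly one coupling of the form
\begin{equation}\label{eq:gibbs}
P[c]=e^{c(x,\omega)-f(x)-g(\omega)}\,\rho\otimes\chi\ \in\Pi(\rho,\chi),
\end{equation}
and $f\in L^1(\rho)$, $g\in L^1(\chi)$. This is the existence and uniqueness theorem for EOT with a nonnegative integrable cost \cite[Theorem 4.2]{Nutz}, applied to $(|x|^2+|y|^2+|z|^2)/T-c$. By the same theorem, any coupling of $\rho$ and $\mu$ of the form $e^{\ip xy/T-f(x)-g(y)}\rho\otimes\mu$ equals $\pi^\mu$. Set
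\begin{gather*}
P^\mu=P[\ip xy/T]=\pi^\mu(\De x|y)\chi(\De\omega),\\
P^\nu=P[\ip xz/T]=\pi^\nu(\De x|z)\chi(\De\omega).
\end{gather*}
A subscript $x$ denotes conditioning on $x$. Thus $y$ has law $\pi^\mu_x$ under $P^\mu_x$, and $z$ has law $\pi^\nu_x$ under $P^\nu_x$.

The measures $P^\mu$ and $P^\nu$ have the same marginals, and their exponents differ by $\ip x{y-z}/T$. Where $|x|$ is moderate, this perturbation is small in $L^2$, and an entropy identity controls its effect. Where $|x|$ is large, it is small only in $L^1$. The main new ingredient, Lemma~\ref{lem:block}, controls the effect of an $L^1$ perturbation at a price polynomial in $1/T$.

\subsection{Literature review}

\noindent\textbf{Quantitative stability.}
For bounded marginals, uniform Lipschitz bounds on the potentials are given in \cite{DdBD}, and on their derivatives in \cite{CCL}. The constants grow exponentially in $1/T$. Eckstein and Nutz \cite{EN} prove H\"older stability of the plans in unbounded settings. They also turn changes of marginals into changes of cost, and Lemma~\ref{lem:L2} is close to their Proposition 3.12.

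Divol, Niles-Weed and Pooladian \cite{DNWP} prove the sharp gradient bound when both potentials have bounded Hessians. Up to the numerical constant, the case $k=1$ of Theorem~\ref{thm:free}(iii) is theirs. We take from them the lifted plans, the proof of Lemma~\ref{lem:J}, and the idea of rotating a two-point measure to obtain lower bounds. Entropic stability of plans under semiconcavity is proved in \cite{CCGT}. The closest result to ours is \cite{GT}, which is based on Schr\"odinger bridges. For unregularized maps only H\"older stability holds in general; see \cite{WW} and its references.

Two tools come from other fields. Cutting a flow along the level sets of its potential, as in Lemma~\ref{lem:block}, is a known technique for electrical networks \cite{KM}. Lemma~\ref{lem:appell} uses Appell polynomials \cite{Ans} and an iterated Poincar\'e inequality (compare \cite{GS}). Appell tensors are also central in recent work on the Kannan--Lov\'asz--Simonovits conjecture, see e.g.\ \cite{BK}.

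\medskip
\noindent\textbf{Sinkhorn's algorithm.}
Exponential convergence with rates polynomial in $T$ is proved in \cite{CDV} for bounded marginals, and in \cite{CDG,CCGT} for classes of unbounded ones. The entropy recursion in the proof of Theorem~\ref{thm:sink} is a variant of the argument of \cite{CCGT}. Our contribution is the passage to all derivatives.

\section{Preliminaries}

We write $\Jj(P,P')=\Hh(P|P')+\Hh(P'|P)$. We use these standard facts \cite{BGL}. An $\alpha$-log-concave measure satisfies $\mathrm{TI}(1/\alpha)$ and the Poincar\'e inequality $\Var h\le\alpha^{-1}\E|\nabla h|^2$. In particular its covariance is at most $\alpha^{-1}\Id$.

\subsection{Entropic and total variation stability}
Let $P=P[c]$ and $P'=P[c']$ be as in \eqref{eq:gibbs}, and put $u=c-c'$ and $S=P+P'$. Then
\[
\ell:=\log\frac{\De P}{\De P'}=u+F(x)-G(\omega),\qquad \delta:=\frac{\De(P-P')}{\De S}=\tanh\frac\ell2,
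\]
with real-valued $F\in L^1(\rho)$ and $G\in L^1(\chi)$.

\begin{lemma}\label{lem:L2}
We have $2\|\delta\|_{L^2(S)}^2\le\Jj(P,P')=\int u\,\De(P-P')<\infty$. Consequently $\|\delta\|_{L^2(S)}\le\frac12\|u\|_{L^2(S)}$.
\end{lemma}

\begin{proof}
We have $\Jj(P,P')=\int\ell\,\De(P-P')=\int\ell\delta\,\De S$, and $\ell\delta\ge2\delta^2$. The terms $F$ and $G$ do not contribute to the first integral, because $P$ and $P'$ have the same marginals. The last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:J}
If $\nu$ satisfies \textbf{H1}$(a)$, then $\Jj(P^\mu,P^\nu)\le2a^2W^2/T^2$.
\end{lemma}

\begin{proof}
Let $\bar x^\mu(y)$ and $\bar x^\nu(z)$ be the means of $\pi^\mu(\cdot|y)$ and $\pi^\nu(\cdot|z)$. By \textbf{H1}$(a)$,
\[
\log\int e^{\ip hx}\pi^\nu(\De x|z)=\psi^\nu(z+Th)-\psi^\nu(z)\le\ip h{\bar x^\nu(z)}+a^2|h|^2/2 .
\]
The variational formula for the entropy, optimized over $h$, then gives
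\[
|\bar x^\mu(y)-\bar x^\nu(z)|^2\le2a^2\,\Hh\bigl(\pi^\mu(\cdot|y)\,\big|\,\pi^\nu(\cdot|z)\bigr).
\]
The $\chi$-integral of the entropy on the right is $\Hh(P^\mu|P^\nu)$. By Lemma~\ref{lem:L2},
\[
\Jj(P^\mu,P^\nu)=\frac1T\int\ip{\bar x^\mu(y)-\bar x^\nu(z)}{y-z}\,\De\chi\le\frac WT\sqrt{2a^2\Jj(P^\mu,P^\nu)}.\qedhere
\]
\end{proof}

The next lemma needs no assumption on the marginals.

\begin{lemma}\label{lem:block}
Let $\mathsf A\subset\R^d$ and $\mathsf B\subset\R^{2d}$ be Borel sets. Suppose that on $\mathsf A\times\mathsf B$ each of $c$ and $c'$ differs by at most $1$ from a Borel function of $\omega$ alone. Then
\[
|P-P'|(\mathsf A\times\mathsf B)\le120\,\|c-c'\|_{L^1(P+P')}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\|u\|_{L^1(S)}$ and $\delta_0=\tanh((F-G)/2)$, so that $|\delta-\delta_0|\le|u|/2$. We have $|\delta_0|=\mathsf d(F,G)$, where $\mathsf d(s,t)=\tanh(|s-t|/2)$ is a distance on $\R$. Write $[F,G]$ for the closed interval with endpoints $F$ and $G$, in either order.

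\emph{Step 1: the flow across a level.} For $t\in\R$ let
\[
\zeta_t=\sgn(F(x)-t)-\sgn(G(\omega)-t).
\]
Since $P$ and $P'$ have the same marginals, $\int\zeta_t\delta\,\De S=0$. As $|\zeta_t|\le2$, it follows that $\int\zeta_t\delta_0\,\De S\le\eta$. Now $\zeta_t\delta_0\ge0$ everywhere, and $\zeta_t\delta_0\ge|\delta_0|$ when $t\in[F,G]$. Hence
\begin{equation}\label{eq:cut}
\int\mathbf 1_{\{t\in[F,G]\}}\,\mathsf d(F,G)\,\De S\le\eta\qquad\text{for every }t\in\R.
\end{equation}

\emph{Step 2: two levels control the block.} We may assume $\rho(\mathsf A)\chi(\mathsf B)>0$. By \eqref{eq:gibbs} and the hypothesis, there are a product probability $Q$ on $\mathsf A\times\mathsf B$ and a number $\lambda>0$ such that $e^{-1}\lambda Q\le P\le e\lambda Q$ on $\mathsf A\times\mathsf B$. Under $Q$, the variables $F$ and $G$ are independent. Let $t_1$ be a median of $F$ and $t_2$ a median of $G$.

Given $G$, the event $t_1\in[F,G]$ has probability at least $1/2$, and on this event $\mathsf d(t_1,G)\le\mathsf d(F,G)$. So \eqref{eq:cut} gives $\E_Q\,\mathsf d(t_1,G)\le2e\eta/\lambda$. In the same way, $\E_Q\,\mathsf d(F,t_2)\le2e\eta/\lambda$. Finally, $t_2\in[t_1,G]$ with probability at least $1/2$, so
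\[
\mathsf d(t_1,t_2)\le2\,\E_Q\,\mathsf d(t_1,G)\le4e\eta/\lambda .
\]
The triangle inequality gives $\E_Q\,\mathsf d(F,G)\le8e\eta/\lambda$, and therefore $\int_{\mathsf A\times\mathsf B}|\delta_0|\,\De P\le8e^2\eta$.

The same bound holds for $P'$. Thus $\int_{\mathsf A\times\mathsf B}|\delta|\,\De S\le(16e^2+\frac12)\eta\le120\,\eta$.
\end{proof}

\subsection{Stability of cumulants}
From now on $S_x=P^\mu_x+P^\nu_x$ and $N=|y|\vee|z|$. For a fixed $k\ge1$ we set
\[
w_0(x)=\|z\|_{L^k(S_x)},\qquad\Theta(x)=\|y-z\|_{L^2(S_x)}\,\|N^{k-1}\|_{L^2(S_x)} .
\]
The probability $S_x/2$ averages to $\chi$ under $\rho$. So the H\"older and Jensen inequalities give
\begin{equation}\label{eq:Theta}
\|\Theta\|_{L^p(\rho)}\le2\,W\,\|N^{k-1}\|_{L^{p^*}(\chi)},\qquad p\in[1,2).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $N^{k-1}\in L^2(\chi)$. There is $C_k$, depending only on $k$, such that for $\rho$-a.e.\ $x$
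\[
|\kappa_k(\pi^\mu_x)-\kappa_k(\pi^\nu_x)|\le C_k\,\Theta(x)+C_k\int(w_0(x)\vee|z|)^k\,\De|P^\mu_x-P^\nu_x| .
\]
\end{lemma}

\begin{proof}
Up to permutations of indices, $\kappa_k$ is a fixed linear combination of tensor products of moment tensors whose orders add up to $k$. The norm is multiplicative under tensor products, so we can replace one factor at a time.

First replace $y$ by $z$ under $P^\mu_x$. For $k=1$ the error is at most $\E|y-z|\le\Theta(x)$. For $k\ge2$ let $n_x=\|N\|_{L^{2k-2}(P^\mu_x)}$. A factor of order $j\le k$ changes by at most
\[
j\,\E[|y-z|N^{j-1}]\le j\,\|y-z\|_{L^2(P^\mu_x)}\,n_x^{j-1},
\]
and any other factor, of order $j'\le k-1$, has norm at most $n_x^{j'}$. This gives the first term.

Next replace $P^\mu_x$ by $P^\nu_x$ in the moments of $z$. A factor of order $j$ changes by at most $\int|z|^j\De|P^\mu_x-P^\nu_x|$, and the other factors contribute at most $w_0(x)^{k-j}$. This gives the second term.
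\end{proof}

\begin{lemma}\label{lem:appell}
Let $q_0,q_1$ be $(2b)^{-2}$-log-concave probabilities on $\R^d$, each the convolution of a probability with $\gamma_{2b^2}$. Then for all $k\ge1$
\[
|\kappa_k(q_1)-\kappa_k(q_0)|\le k!\,(2b)^k\sqrt{\Jj(q_0,q_1)} .
\]
\end{lemma}

\begin{proof}
Both log-densities have bounded Hessian, so $\ell=\log(\De q_1/\De q_0)$ grows at most quadratically. For $t\in[0,1]$ the probabilities $q_t\propto e^{t\ell}q_0$ are $(2b)^{-2}$-log-concave. Their uniform Gaussian tails justify the differentiations below. Let
\[
\Phi_t(h)=\log\int e^{\ip h\xi}q_t(\De\xi),\qquad \mathcal A_k(\xi)=\nabla_h^k\,e^{\ip h\xi-\Phi_t(h)}\big|_{h=0}.
\]
Then $\mathcal A_0=1$, and $\int\mathcal A_k\,\De q_t=0$ for $k\ge1$. For a symmetric $k$-tensor $V$ with slices $V_i=V(e_i,\cdot)$, we have $\partial_i\ip V{\mathcal A_k}=k\ip{V_i}{\mathcal A_{k-1}}$. The Poincar\'e inequality gives
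\[
\int\ip V{\mathcal A_k}^2\De q_t\le(2b)^2k^2\sum_i\int\ip{V_i}{\mathcal A_{k-1}}^2\De q_t .
\]
By induction, $\|\ip V{\mathcal A_k}\|_{L^2(q_t)}\le k!(2b)^k|V|$.

Now differentiate the identity $\partial_t\Phi_t(h)=\Cov_{q_t}(\ell,e^{\ip h\xi-\Phi_t(h)})$ $k$ times at $h=0$. This gives $\partial_t\kappa_k(q_t)=\Cov_{q_t}(\ell,\mathcal A_k)$, and hence
\[
|\partial_t\kappa_k(q_t)|\le k!(2b)^k(\Var_{q_t}\ell)^{1/2}.
\]
We conclude by integrating in $t$, since $\int_0^1\Var_{q_t}\ell\,\De t=\int\ell\,\De(q_1-q_0)=\Jj(q_0,q_1)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dilating the source by $1/a$ and the targets by $1/b$ replaces $T$ by $T/(ab)$, divides $W$ by $b$, and divides $k$-th cumulants by $b^k$. So we may assume $a=b=1$, and also $W>0$. Put $\theta=1+1/T$. Choose $q\in(p,2)$ with $kq^*<m$. Then choose $\beta\in(0,\eps]$ and $M\ge m$ such that, with $n=M/2-1$,
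\begin{equation}\label{eq:param}
k+\beta<m/q^*,\qquad q(1-\beta)>p,\qquad\beta n>2d+k .
\end{equation}
Below, $C$ depends only on $d,k,p,m,\eps$.

\emph{Step 1: reduction to a weighted total variation.} Let
\[
\varrho(x,\omega)=\max\{1,|x|,w_0(x),|z|\}.
\]
By Jensen's inequality $\int w_0^m\,\De\rho\le2^{m/k}$. Hence $\int\varrho^m\,\De P\le C$ for \emph{every} $P\in\Pi(\rho,\chi)$. For $i\ge0$ let
\[
E_i=\{2^{i-1}<\varrho\le2^i,\ |y-z|\le\varrho\}.
\]
On $E_i$ we have $|x|\le2^i$ and $N\le2^{i+1}$. Also $P(E_i)\le C2^{-im}$ for every $P\in\Pi(\rho,\chi)$. We use the same letter for $E_i$ and for its section at $x$.

Outside $\bigcup_iE_i$ we have $\varrho^k\le|y-z|\,(2N)^{k-1}$. Lemma~\ref{lem:moments} therefore gives
\[
|\kappa_k(\pi^\mu_x)-\kappa_k(\pi^\nu_x)|\le C\Theta(x)+C\,\Xi(x),\qquad
\Xi(x):=\sum_{i\ge0}2^{ik}\,|P^\mu_x-P^\nu_x|(E_i).
\]
In view of \eqref{eq:cum} and \eqref{eq:Theta}, it remains to prove that
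\begin{equation}\label{eq:goal}
\|\Xi\|_{L^p(\rho)}\le C\,\Gamma,\qquad\text{where }\Gamma:=\theta^\beta W/T .
\end{equation}

\emph{Step 2: an intermediate plan.} For $s>0$ let $P^s=P[c_s]$, where
\[
c_s(x,\omega)=\begin{cases}\ip xy/T,&|x|\le s,\\ \ip xz/T,&|x|>s.\end{cases}
\]

We first compare $P^s$ with $P^\nu$. Their exponents differ by at most $s|y-z|/T$. By Lemma~\ref{lem:L2}, the density $\delta$ of $P^s-P^\nu$ with respect to $P^s+P^\nu$ has $L^2$ norm at most $sW/T$. Moreover,
\[
|P^s_x-P^\nu_x|(E_i)\le\|\delta\|_{L^2(P^s_x+P^\nu_x)}\,\bigl((P^s_x+P^\nu_x)(E_i)\bigr)^{1/2}.
\]
Apply H\"older's inequality with $1/q=1/2+1/q^*$. Since $q^*\ge2$ and $(P^s_x+P^\nu_x)(E_i)\le2$, we get
\begin{equation}\label{eq:one}
\bigl\|\,|P^s_x-P^\nu_x|(E_i)\,\bigr\|_{L^q(\rho)}\le C\,2^{-im/q^*}\,sW/T .
\end{equation}

Next we compare $P^\mu$ with $P^s$. Their exponents differ by $u=\ip x{y-z}\mathbf 1_{\{|x|>s\}}/T$. Since $\mm_M(\rho)\le1$,
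\[
\|u\|_{L^1(P^\mu+P^s)}\le\frac{2W}T\,\|x\mathbf 1_{\{|x|>s\}}\|_{L^2(\rho)}\le\frac{2W}T\,s^{-n}.
\]
Split $\{|x|\le2^i\}$ into at most $2(1+4^{i+1}/T)^d$ Borel sets $\mathsf A$, each contained in a ball of radius $2^{-i-1}T$ and lying either inside or outside $\{|x|\le s\}$. Let $\mathsf B=\{N\le2^{i+1}\}$. On $\mathsf A\times\mathsf B$, replacing $x$ by the centre of that ball changes $\ip xy/T$ and $\ip xz/T$ by at most $1$. So Lemma~\ref{lem:block} applies to each block. The blocks cover $E_i$, and summing over them gives
\begin{equation}\label{eq:two}
\bigl\|\,|P^\mu_x-P^s_x|(E_i)\,\bigr\|_{L^1(\rho)}=|P^\mu-P^s|(E_i)\le C\,4^{id}\,\theta^d\,s^{-n}\,W/T .
\end{equation}

\emph{Step 3: interpolation.} Fix $t\ge1$ and set $s_i=(2^i\theta t)^\beta$. Then $\Xi\le\Xi_1+\Xi_2$, where
\[
\Xi_1=\sum_i2^{ik}|P^{s_i}_x-P^\nu_x|(E_i),\qquad\Xi_2=\sum_i2^{ik}|P^\mu_x-P^{s_i}_x|(E_i).
\]
By \eqref{eq:param}, \eqref{eq:one} and \eqref{eq:two},
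\begin{align*}
\|\Xi_1\|_{L^q(\rho)}&\le C\,t^\beta\,\Gamma\sum_i2^{i(k+\beta-m/q^*)}\le C\,t^\beta\,\Gamma,\\
\|\Xi_2\|_{L^1(\rho)}&\le C\,\theta^{d-\beta n}\,t^{-\beta n}\,\frac WT\sum_i2^{i(k+2d-\beta n)}\le C\,t^{-1}\,\Gamma .
\end{align*}
Markov's inequality gives
\[
\rho(\Xi>2t\Gamma)\le Ct^{-q(1-\beta)}+Ct^{-2}\qquad\text{for all }t\ge1 .
\]
Both $q(1-\beta)$ and $2$ exceed $p$. Integrating against $t^{p-1}\De t$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Dimension-free stability estimates}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(i) Let $S=P^\mu+P^\nu$ and $\delta=\De(P^\mu-P^\nu)/\De S$. Lemmas~\ref{lem:L2} and~\ref{lem:J} give $\|\delta\|_{L^2(S)}\le aW/T$. For $k=2$, the integral in Lemma~\ref{lem:moments} is at most $3\|\delta\|_{L^2(S_x)}\||z|^2\|_{L^2(S_x)}$. Its $\rho$-integral is therefore at most $3\sqrt2\,\mm_4(\nu)^2aW/T$. We conclude by \eqref{eq:Theta}, since $\|N\|_{L^2(\chi)}\le\mm_2(\nu)+W$.

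\smallskip
For (ii) and (iii), let $q^\mu_x=\pi^\mu_x*\gamma_{2b^2}$ and $q^\nu_x=\pi^\nu_x*\gamma_{2b^2}$. Cumulants add under convolution, so
\[
\kappa_k(\pi^\mu_x)-\kappa_k(\pi^\nu_x)=\kappa_k(q^\mu_x)-\kappa_k(q^\nu_x).
\]
Extend $P^\mu$ by a variable $\xi$ with conditional law $N(y,2b^2\Id)$, and extend $P^\nu$ by a variable $\xi$ with conditional law $N(z,2b^2\Id)$. By the chain rule, this increases $\Jj$ by $W^2/(2b^2)$. The two laws of $(x,\xi)$ are $\rho(\De x)q^\mu_x(\De\xi)$ and $\rho(\De x)q^\nu_x(\De\xi)$. The data processing inequality and Lemma~\ref{lem:J} give
\begin{equation}\label{eq:smooth}
\int\Jj(q^\mu_x,q^\nu_x)\,\rho(\De x)\le\Bigl(\frac{2a^2}{T^2}+\frac1{2b^2}\Bigr)W^2\le\frac{2K^2W^2}{b^2}.
\end{equation}

(ii) Let $w(x)=\Wd(q^\mu_x,q^\nu_x)$. By \textbf{H2}$(b)$, Talagrand's inequality and \eqref{eq:smooth}, we have $\int w^2\De\rho\le16K^2W^2$. Let $(Z+D,Z)$ be an optimal coupling of $q^\mu_x$ and $q^\nu_x$. Then
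\[
\kappa_2(q^\mu_x)-\kappa_2(q^\nu_x)=\Cov(Z,D)+\Cov(D,Z)+\Cov(D,D).
\]
For a matrix $V$ with $|V|=1$, the bound $\Cov(Z,Z)\le4b^2\Id$ gives
\[
\ip V{\Cov(D,Z)}=\E\ip D{V(Z-\E Z)}\le2b\,w(x).
\]
Also $|\Cov(D,D)|\le w(x)^2$. So $|\kappa_2(q^\mu_x)-\kappa_2(q^\nu_x)|\le4b\,w(x)+w(x)^2$. Integrating in $x$ gives the claim.

(iii) Apply Lemma~\ref{lem:appell} to $q^\mu_x$ and $q^\nu_x$, take the $L^2(\rho)$ norm, and use \eqref{eq:smooth}.
\end{proof}

\begin{remark}\label{rem:source}
The source can be perturbed too. Let $\nu$ have scale $b$, and let tildes refer to the problem with marginals $(\tilde\rho,\nu)$. Let $\tilde\chi$ be an optimal coupling of $\rho$ and $\tilde\rho$. Lemma~\ref{lem:J}, with the roles of the two marginals exchanged, gives
\[
\int\Jj(\pi^\nu_x,\tilde\pi^\nu_{\tilde x})\,\De\tilde\chi\le2b^2\Wd^2(\rho,\tilde\rho)/T^2 .
\]
Convolution does not increase $\Jj$, so Lemma~\ref{lem:appell} yields
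\[
\|\nabla^k\varphi^\nu(x)-\nabla^k\tilde\varphi^\nu(\tilde x)\|_{L^2(\tilde\chi)}\le\sqrt2\,2^kk!\,(b/T)^{k+1}\,\Wd(\rho,\tilde\rho).
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sink}]
All the iterates are convex. By Appendix~\ref{app:A}, for $n\ge1$ they are finite and satisfy $\nabla^2\varphi^n\le b^2T^{-2}\Id$ and $\nabla^2\psi^n\le a^2T^{-2}\Id$. In particular they grow at most quadratically.

The marginals of $\pi^{n+1,n}$ are $\rho$ and $\mu_n=e^{\psi^{n+1}-\psi^n}\mu$. Its conditional laws given $x$ have scale $b$ and mean $T\nabla\varphi^{n+1}(x)$, so $\mu_n\in\cP_2(\R^d)$. Hence $\pi^{n+1,n}=\pi^{\mu_n}$, with potentials $(\varphi^{n+1},\psi^{n+1})$, and $\mu_n$ satisfies \textbf{H2}$(b)$. For $n\ge1$ let
\[
h_n=\Hh(\pi^\mu|\pi^{n,n})=\int(\varphi^n-\varphi^\mu)\,\De\rho+\int(\psi^n-\psi^\mu)\,\De\mu .
\]
Then $h_n-h_{n+1}=\Hh(\pi^{n+1,n}|\pi^{n,n})+\Hh(\mu|\mu_n)\ge\Hh(\mu_n|\mu)$, by data processing. So
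\begin{equation}\label{eq:sinkW}
\Wd^2(\mu_n,\mu)\le2\tau\,(h_n-h_{n+1}).
\end{equation}
Next take $\nu=\mu_n$ in Section~\ref{sec:lift}. Under $P^\nu$, the mean of $x$ given $\omega$ is $T\nabla\psi^{n+1}(z)$. Therefore
\[
0\le\Hh(P^\nu|P^\mu)=\int\bigl[\psi^{n+1}(y)-\psi^{n+1}(z)-\ip{\nabla\psi^{n+1}(z)}{y-z}\bigr]\De\chi-h_{n+1},
\]
and so $h_{n+1}\le a^2\Wd^2(\mu_n,\mu)/(2T^2)$. Together with \eqref{eq:sinkW}, this gives $h_{n+1}\le\vartheta h_n$, where $\vartheta=\tau a^2/(T^2+\tau a^2)$. Hence $\Wd^2(\mu_n,\mu)\le2\tau\vartheta^{n-1}h_1$. Apply Theorem~\ref{thm:free}(iii) to $\mu_n$ and $\mu$.
\end{proof}

\appendix

\section{Verification of the assumptions}\label{app:A}

\subsection{Compact support and log-concavity}
Let $q$ have scale $b$, and let $V$ be a lower semicontinuous convex function that is finite $q$-a.e. Then $V$ has an affine minorant, and $q$ has all exponential moments. So $e^{-V}q$ can be normalized to a probability. This probability again has scale $b$, and thus its covariance is at most $b^2\Id$.

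The Hessian of $\psi^\nu$ at any point is $T^{-2}$ times the covariance of such a tilt of $\rho$. This proves \textbf{H1}$(a)$ when $\rho$ has scale $a$. The same argument bounds the Hessians of Sinkhorn's iterates.

If $\nu$ has scale $b$, then so does $q=\pi^\nu_x$. For $r=2b^2$,
\begin{equation}\label{eq:conv}
-\nabla^2\log(q*\gamma_r)(\xi)=r^{-1}\Id-r^{-2}\Cov(q_\xi),\qquad q_\xi(\De y)\propto e^{-|y-\xi|^2/(2r)}q(\De y).
\end{equation}
Since $\Cov(q_\xi)\le b^2\Id$, the right-hand side is at least $(2b)^{-2}\Id$. This proves \textbf{H2}$(b)$.

\subsection{The assumptions of Greco and Tamanini}
In this paragraph $\varphi_0^\nu$, $\psi_s^\nu$ and $\Lambda(\cdot)$ are as in \cite{GT}. Their semiconcavity condition $\Lambda(\varphi^\nu_0)<\infty$ is \textbf{H1}$(a)$ with $a^2=T\Lambda(\varphi_0^\nu)$. Their constants also involve a bound $\nabla^2\psi^\nu_s\ge-\lambda\,\Id$ for $s\in[0,\delta T]$, with $\lambda\ge0$ and $\delta\in(0,1)$.

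Take $b^2=T/\delta+\lambda T^2$ and $r=2b^2$, so that $s:=T^2/(T+r)\le\delta T$. For $q=\pi^\nu_x$, the measure $q_\xi$ in \eqref{eq:conv} is a conditional law of the endpoint of the Schr\"odinger bridge given its position at time $s$. By \cite[(A.1)]{GT}, its covariance is a value of $(T-s)\Id-(T-s)^2\nabla^2\psi^\nu_s$, which is at most $b^2\Id$. So \textbf{H2}$(b)$ holds.

\section{Explicit computations for the lower bounds}\label{app:B}

This appendix proves Theorem~\ref{thm:opt}. In (a) and (b) we use the dilations from the proof of Theorem~\ref{thm:main} to reduce to unit scales. Examples extend to higher dimensions by adding zero coordinates.

Let $\mathsf k_j(q)$ be the $j$-th cumulant of the Bernoulli law of parameter $q$. We have $\mathsf k_1=q$ and $\mathsf k_{j+1}=q(1-q)\mathsf k_j'$. So $\mathsf k_j$ is a polynomial of degree $j$ with leading coefficient $\pm(j-1)!$.

\subsection{Proof of (a)}
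By Chebyshev's theorem, a monic polynomial of degree $j$ has supremum norm at least $2\cdot4^{-j}$ on $[0,1]$. So there is $q\in(0,1)$ with $|\mathsf k_{k+1}(q)|\ge2\cdot4^{-k-1}k!$. We define two laws $\sigma,\sigma'$ on $\R$.
\begin{itemize}
\item In the compact case, $\sigma$ is the centred Bernoulli law of parameter $q$, and $\sigma'=\frac12(\delta_{-1}+\delta_1)$.
\item In the log-concave case, $\sigma$ is that Bernoulli law convolved with $\gamma_{1/2}$, and $\sigma'=\gamma_{1/2}$. By \eqref{eq:conv}, $\sigma$ is $1$-log-concave.
\end{itemize}
In both cases $|\kappa_{k+1}(\sigma)|\ge2\cdot4^{-k-1}k!$, $\mm_2(\sigma)\le1$ and $\mm_1(\sigma')\ge1/2$.

Let $\Phi$ be the log-Laplace transform of $\sigma'$. For small $\theta>0$, let $(\xi,Z)$ have the law
\[
e^{\theta\xi z/T-\Phi(\theta z/T)}\sigma'(\De\xi)\,\sigma(\De z).
\]
Let $\rho,\mu,\nu$ be the laws of $X=(\xi,0)$, $Y=(\theta Z,\sqrt{1-\theta^2}Z)$ and $(0,Z)$. All three have scale $1$. For $\rho$ in the log-concave case, note that $\xi$ is the sum of $\theta Z/(2T)$ and an independent variable of law $\gamma_{1/2}$, and use \eqref{eq:conv}.

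The law of $(X,Y)$ is $\pi^\mu$, and $\pi^\nu=\rho\otimes\nu$. Also $\Wd(\mu,\nu)\le\theta+o(\theta)$. Since $\Phi(t)=O(t^2)$, for each fixed $\xi$ the $k$-th cumulant of $Z$ given $\xi$ is
\[
\kappa_k(\sigma)+\theta\,\xi\,\kappa_{k+1}(\sigma)/T+o(\theta).
\]
The density of the law of $\xi$ with respect to $\sigma'$ tends to $1$ pointwise. Fatou's lemma, applied to the entry $(2,\dots,2)$, gives
\[
\liminf_{\theta\to0}\theta^{-1}\|\nabla^k\varphi^\mu-\nabla^k\varphi^\nu\|_{L^1(\rho)}\ge4^{-k-1}k!\,T^{-k-1}.
\]
This proves the inequality for small $\theta$, with room to spare.

To obtain finite entropies, replace each of the three random vectors $V$ by $(1-\eta)V+\eta U$. Here $U$ is independent of $V$, and is uniform on the unit ball or standard Gaussian, according to the case. This preserves the scales. By Theorem~\ref{thm:free}(iii) and Remark~\ref{rem:source}, both sides of the inequality converge as $\eta\to0$.

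\subsection{Proof of (b)}
For the first claim take $\rho=\nu=\delta_0$ and $\mu=\frac12(\delta_{te_1}+\delta_{-te_1})$. Then \eqref{eq:GT} reads $t^2/T^2\le At+Bt^2$. Let $t\to\infty$.

For the second claim let $d=2n+1$. Let $Z_0\in\R$ and $Z',G\in\R^n$ be independent standard Gaussians, and put $\iota=\sgn Z_0$ and $\xi=(\iota Z'+G)/\sqrt2$. Let $\rho,\mu,\nu$ be the laws of
\[
X=(\xi,0,0),\qquad Y=(\sqrt2\,T\iota Z',Z_0,Z'),\qquad(0,Z_0,Z').
\]
Then $\rho$ and $\nu$ are $1$-log-concave, and $\Wd^2(\mu,\nu)\le2nT^2$. The density of $\xi$ given $Y$ is proportional to $e^{\ip XY/T-|\xi|^2}$. So the law of $(X,Y)$ is $\pi^\mu$, while $\pi^\nu=\rho\otimes\nu$.

Given $\xi$, the vector $\iota Z'$ has law $N(\xi/\sqrt2,\Id/2)$, and $\iota$ is an independent uniform sign. So $\Cov(Z'|\xi)-\Id=(\xi\otimes\xi-\Id)/2$, which has norm at least $(|\xi|^2-1)/2$. Hence \eqref{eq:GT} implies
\[
\frac{n-1}{2T^2}\le AT\sqrt{2n}+2BnT^2 .
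\]
Let $n\to\infty$.

\subsection{Proof of (c) for $\eps=0$}
Let $n\ge4$ be even, and read indices modulo $n$. Choose distinct $s_j\in[0,1]$ with $|s_{j+1}-s_j|\ge1/3$, and put $z_j=(s_j,s_j^2,s_j^3,s_j^4,0)$. Define the first four coordinates of $x_j\in\R^5$ by
\[
\ip{x_j}{(s,s^2,s^3,s^4,0)}=s_j^2s_{j+1}^2-(s-s_j)^2(s-s_{j+1})^2\qquad\text{for all }s.
\]
They are bounded by $6$, and $i\mapsto\ip{x_j}{z_i}$ is maximal exactly at $i=j$ and $i=j+1$. Let the fifth coordinate of $x_j$ be $L=n^{2/M}$ for $j=0$, and $0$ otherwise. Let $\rho=\sum_jw_j\delta_{x_j}$, where $w_0=w_{n-1}=n^{-2}$ and the other weights are equal. Then $\mm_M(\rho)$ is bounded uniformly in $n$, and $\sum_jw_j^{-1}\le3n^2$.

Fix $q\in(0,1)$ with $\mathsf k_k'(q)\ne0$. Let $\pi_I$ give mass $qw_j+I$ to $(x_j,z_{j+1})$ and mass $(1-q)w_j-I$ to $(x_j,z_j)$, for those $I$ that make all masses nonnegative. The marginals of $\pi_I$ do not depend on $I$. The plans $\pi_I$ are exactly the couplings of these marginals that maximize $\int\ip xz$. The second marginal gives mass $n^{-2}$ to $z_0$. Let $\mu_t$ be obtained from it by moving this atom to $z_0+Tte_5$. Then
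\[
\Wd(\mu_t,\mu_{t'})\le T|t-t'|/n .
\]

Call $y_j$ the atoms of $\mu_t$. The potentials cancel around the cycle, so for every $T$
\[
\prod_j\pi^{\mu_t}(x_j,y_{j+1})=e^{-Lt}\prod_j\pi^{\mu_t}(x_j,y_j).
\]
Let $T\to0$ with $n$ and $t$ fixed. The entropy is bounded on this finite space, so every cluster point of $\pi^{\mu_t}$ is some $\pi_I$. It satisfies
\[
\prod_j(qw_j+I)=e^{-Lt}\prod_j((1-q)w_j-I).
\]
This equation has a unique admissible solution $I(t)$, which is smooth in $t$. At the point $t_0$ where $I(t_0)=0$,
\[
|I'(t_0)|=\frac{Lq(1-q)}{\sum_jw_j^{-1}}\ge\frac{Lq(1-q)}{3n^2}.
\]

Suppose that Theorem~\ref{thm:main} holds with $\eps=0$. Apply it to $\mu_t$ and $\mu_{t_0}$, which lie in $B_3(0)$ for small $T$. Multiply by $T^k$ and let $T\to0$. Since $|z_{j+1}-z_j|\ge1/3$, we obtain
\[
3^{-k}\sum_jw_j\,\bigl|\mathsf k_k(q+I(t)/w_j)-\mathsf k_k(q)\bigr|\le C\,|t-t_0|/n,
\]
with $C$ independent of $n$. Dividing by $|t-t_0|$ and letting $t\to t_0$ gives
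\[
3^{-k}n\,|\mathsf k_k'(q)|\,|I'(t_0)|\le C/n .
\]
So $L=n^{2/M}$ is bounded in $n$, a contradiction.

\subsection{Proof of (c) for $p=2$}
Take $T=1$, $L\ge1$ and $\eta=e^{-L}$, and let
\[
\rho=(1-\eta)\delta_0+\frac\eta2\sum_\pm\delta_{(\pm L,0,L)},\qquad
\mu_\theta=(1-\eta)\delta_0+\frac\eta2\sum_\pm\delta_{(\pm\theta,\pm1,1)} .
\]
Each moment of $\rho$ is bounded uniformly in $L$. By symmetry, each potential takes the same value at the two nonzero atoms of its marginal. Let $q$ be the $\pi^{\mu_\theta}$-probability that $y\ne0$, given $x\ne0$. The cross-ratio of the four events $\{x\ne0\text{ or not}\}\times\{y\ne0\text{ or not}\}$ is $e^L\cosh(\theta L)$. That is,
\[
q\,(1-2\eta+\eta q)=(1-q)^2\cosh(\theta L).
\]
For $\theta=1/L$ and $L\to\infty$, it follows that $q$ has a limit in $(0,1)$.

At $x=(\pm L,0,L)$ we have
\[
\E[y_2|x]=\pm q\tanh(\theta L),\qquad\Cov(y_2,y_3|x)=\pm q(1-q)\tanh(\theta L),
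\]
and both vanish for $\theta=0$. So for $k=1,2$ and large $L$, the norm $\|\nabla^k\varphi^{\mu_{1/L}}-\nabla^k\varphi^{\mu_0}\|_{L^2(\rho)}$ is at least a fixed multiple of $\sqrt\eta$. On the other hand $\Wd(\mu_{1/L},\mu_0)\le\sqrt\eta/L$.

\subsection{Proof of (c) for $m<4$}
Let $Z$ be a bounded centred real variable with $v=\Var(Z^2)>0$, and put $h=Z^2-\E Z^2$. For small $\theta>0$, let $\xi=\pm1$ with conditional probabilities $(1\pm\theta h)/2$ given $Z$. Let $\rho,\mu,\nu$ be the laws of
\[
X=(\xi,0),\qquad Y=(T\operatorname{artanh}(\theta h),Z),\qquad(0,Z).
\]
Then $\xi$ is a uniform sign, the law of $(X,Y)$ is $\pi^\mu$, and $\pi^\nu=\rho\otimes\nu$. Moreover,
\[
\Var(Z|\xi)-\Var Z=\xi\theta v+O(\theta^2),\qquad\Wd(\mu,\nu)\le T\theta\sqrt v+o(\theta).
\]
So \eqref{eq:GT} forces $A\ge T^{-3}\sqrt v$. If $m<4$, then $v$ can be arbitrarily large under the constraint $\E|Z|^{m\vee2}\le1$. This completes the proof of Theorem~\ref{thm:opt}. \qed

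\end{document}
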